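\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PG}{PG}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ham}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\hG}{\widehat G}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
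\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Completely transitive codes with\\ minimum distance three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code $\C$ in a Hamming graph $H(n,q)$ is \emph{completely transitive} if two vertices lie in the same orbit of $\Aut(\C)$ whenever they are equally far from $\C$. Work on classifying such codes has mostly assumed linearity, or minimum distance at least $5$.

We assume neither. Let $q\geq 3$ and suppose that $|\C|$ divides $q^n$. We prove that, with finitely many exceptions, a completely transitive code with minimum distance at least $4$ is equivalent to a linear code defined by Hermitian matrices, by a Suzuki--Tits ovoid or by a conic. We also show that this rigidity fails at minimum distance $3$. Over every finite field there are exponentially many inequivalent non-additive completely transitive codes with minimum distance $3$, and every code can be obtained from such a code by shortening and puncturing.
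\end{abstract}

\section{Introduction}

Completely transitive codes are the group-theoretic counterpart of Delsarte's completely regular codes, which in turn generalise perfect codes; see the surveys \cite{BRZ19,HP24}. They were defined by Sol\'e \cite{Sole} in the binary linear case and by Giudici and Praeger \cite{GP} in general. In this paper a \emph{code} is a set $\C$ of at least two vertices of the Hamming graph $H(n,q)$, and $\delta$ is its minimum distance. We write $\C_i$ for the set of vertices at distance $i$ from $\C$. The largest $i$ with $\C_i\neq\emptyset$ is the \emph{covering radius} $\rho$.

\begin{definition}
Let $G\leq\Aut(\C)$. The code $\C$ is \emph{$(G,s)$-neighbour-transitive} if each of $\C=\C_0,\C_1,\ldots,\C_s$ is a $G$-orbit, and is \emph{$G$-completely transitive} if this holds with $s=\rho$. The prefix $G$ is omitted when $G=\Aut(\C)$.
\end{definition}

There are two established routes towards a classification. The first assumes that $\C$ is linear and passes to the coset graph, which is distance-transitive when the group consists of affine maps. For example, binary linear completely transitive codes other than repetition codes correct at most three errors \cite{BRZ01}. The second route assumes that $\delta\geq5$, which makes the group $2$-homogeneous on the entries. This is the setting of the work on $2$-neighbour-transitive codes in \cite{GGHP,HP20}, and it has produced a partial classification of binary completely transitive codes \cite{BH}. For larger alphabets, Gillespie and Hawtin \cite{GH} dealt with the alphabet-almost-simple codes. Hawtin \cite{Haw} then showed that for $\delta\geq5$ the action on the alphabet lies in $\AGaL_1(q)$, constructed many $2$-neighbour-transitive codes from polynomials, and asked for information about them with a view to complete transitivity.

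When $\delta\leq4$ and $\C$ is not assumed to be linear, neither route is open. Our first result shows that for $q\geq3$ and $\delta\geq4$ there is nevertheless a short list.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
columns of a parity-check matrix & $n$ & $\rho$ & conditions\\
\hline
$m\times m$ Hermitian matrices of rank $1$ & $\frac{q^{2m}-1}{q^2-1}$ & $m$ & $m\geq2$, $q\geq3$\\
Suzuki--Tits ovoid in $\PG_3(q)$ & $q^2+1$ & $2$ & $q=2^{2e+1}\geq8$\\
conic in $\PG_2(q)$ & $q+1$ & $3$ & $q=2^e\geq4$\\
\hline
\end{tabular}
\caption{Linear completely transitive codes over $\F_q$ with $\delta=4$. In line 1 the matrices have entries in $\F_{q^2}$ and are taken up to $\F_q$-multiples; for $m=2$ they form an elliptic quadric.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:four}
There is an absolute constant $k_0$ with the following property. Let $q\geq3$ and $n(q-1)\geq k_0$, and let $\C$ be a code in $H(n,q)$ such that $\delta\geq4$ and $|\C|$ divides $q^n$. Then $\C$ is completely transitive if and only if it is equivalent to a code in Table~\ref{tab}.
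\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item We do not assume that $q$ is a prime power, and the number of exceptions is finite over all $n$ and $q$ together. Exceptions do occur, for instance the ternary Golay codes. The proof depends on the classification of finite simple groups and does not give a value for $k_0$.
\item The condition on $|\C|$ holds for every systematic code and for every code that tiles the Hamming graph. We have not been able to remove it.
\item The codes in Table~\ref{tab} are known, see \cite{BRZ25,BCN,BVM}, and their duals are among the polynomial codes of \cite{Haw}. What is new is that there are no others. Most of the work lies in showing that $\C$ gives rise to a distance-transitive graph at all.
\end{enumerate}
\end{remark}

The second result shows that the bound $\delta\geq4$ is where rigidity ends. A \emph{minor} of a code is obtained by keeping only the codewords with prescribed symbols in certain entries and deleting those entries, and then deleting some further entries. A code is \emph{additive} if it is a subgroup of $A^n$ for an abelian group $A$.

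\begin{theorem}\label{thm:three}
Let $q\geq2$ be a prime power. There is a family of completely transitive codes over $\F_q$, each with $\delta=3$, $\rho=2$ and size a power of $q$, such that the following hold.
\begin{enumerate}[$(1)$]
\item For infinitely many $n$, the family contains at least $q^{(1-o(1))n/(2q)}$ pairwise inequivalent codes of length $n$, none of which is equivalent to an additive code.
\item Every code over $\F_q$ is a minor of a member of the family.
\end{enumerate}
\end{theorem}

The non-linear error-correcting completely transitive codes that we have found in the literature are either sporadic, or come from reversing the distance partition of a linear code; see \cite{BH,BRZ19}. The construction behind Theorem~\ref{thm:three} is a shortened and vector-valued form of the Vasil'ev--Sch\"onheim construction. The idea of using quadratic functions in it to obtain transitivity on codewords is due to Krotov and Potapov \cite{KP}. We add a cyclic symmetry that makes the other two cells orbits as well. Non-linear extended perfect codes that are transitive on codewords and on their neighbours appear in \cite{MS}.

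\begin{problem}
Decide whether Theorem~\ref{thm:four} holds without the condition on $|\C|$, determine the exceptions, and find the analogue for $q=2$.
\end{problem}

Section~\ref{sec:prelim} collects elementary lemmas and the results that we quote. Section~\ref{sec:alph} shows that the action on the alphabet is affine. This allows us to compare $\C$ with its translates. Either these cover the graph, the case treated in Section~\ref{sec:trans}, or they cover only $\C\cup\C_\rho$. The second case, and the proof of Theorem~\ref{thm:four}, are in Section~\ref{sec:antip}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:quad}, which is independent of the rest.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma=H(n,q)$ have set of entries $\N$ and alphabet $\Q$, and let $k=n(q-1)$ be its valency. A \emph{line} is a maximal clique of $\Gamma$. An automorphism of $\Gamma$ that fixes a vertex and all its neighbours is trivial. The sets $\C_i$ are the \emph{cells} of $\C$. If $\C$ is completely transitive, then a vertex of $\C_i$ has constant numbers $c_i,a_i,b_i$ of neighbours in $\C_{i-1},\C_i,\C_{i+1}$. For $i\geq1$ we put $k_i=|\C_i|/|\C|$.

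A statement that holds \emph{for large $k$} is proved by considering a sequence of counterexamples with $k\to\infty$. We pass to subsequences, so that each parameter is either bounded or tends to infinity. The symbols $o$ and $O$ refer to this sequence, along which $q$ may vary.

\subsection{Completely transitive codes}

In this subsection $q\geq3$, and $\C$ is $G$-completely transitive with $\delta\geq3$. Thus the stabiliser $G_x$ of a codeword $x$ is transitive on the neighbours of $x$. The first lemma is standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[$(1)$]
\item A line meets at most two cells. If a vertex of $\C_i$ lies on a line with $u\geq1$ vertices in $\C_{i+1}$ and on a line with $v\geq1$ vertices in $\C_{i-1}$, then $a_i\geq u+v-2$. Moreover $a_i>0$ for $0<i<\rho$.
\item No three cells have the same size.
\item If $\delta\geq4$, then $a_1=q-2$, $a_2>0$, $2\leq c_2\leq n$ and $3k/2\leq k_2\leq k(k-2)/2$.
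\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjacent vertices lie in equal or consecutive cells. Hence the $uv$ vertices obtained by making one change of each kind lie in $\C_i$, and they form a $u\times v$ grid. If $0<i<\rho$ and $a_i=0$, then $u=v=q-1$, a contradiction.

(2) Let $x\in\C_i$ and $y\in\C_{i+1}$ be adjacent. Making the change $x\mapsto y$ takes the neighbours of $x$ in $\C_{i-1}$ to neighbours of $y$ in $\C_i\setminus\{x\}$. So $c_{i+1}>c_i$, and likewise $b_i>b_{i+1}$. Thus $|\C_{i+1}|/|\C_i|=b_i/c_{i+1}$ is strictly decreasing.

(3) Every vertex at distance $2$ from a codeword lies in $\C_2$, so $a_1=q-2$, $a_2>0$ and $c_2\geq2$. A line without a codeword therefore has at most one vertex in $\C_1$, so $c_2\leq n$. Finally $k_2=k(n-1)(q-1)/c_2$ and $n\geq4$.
\end{proof}

\begin{lemma}\label{lem:over}
Suppose that $\delta\geq4$ and $G\leq\hG\leq\Aut(\Gamma)$. Let $\hC$ be the $\hG$-orbit containing $\C$, and assume that $\hC$ is neither $\C$ nor the whole vertex set. Then $\rho\geq3$ and $\hC=\C\cup\C_\rho$. Moreover, $\hC$ is $\hG$-completely transitive, with covering radius $\lfloor\rho/2\rfloor$ and minimum distance $\min\{\delta,\rho\}$.
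\end{lemma}

\begin{proof}
If $\hC$ contains an edge, then it contains $\C_1$. It is then closed under adjacency, which is not the case. So $\hC$ is a union of cells with $a_i=0$, and Lemma~\ref{lem:basic} gives $\hC=\C\cup\C_\rho$ and $\rho\geq3$. The cells of $\hC$ are the sets $\C_i\cup\C_{\rho-i}$. Let $x\in\C_i$ with $i\leq\rho/2$. An element of $\hG$ that takes a codeword nearest to $x$ into $\C_\rho$ takes $x$ into $\C_{\rho-i}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:mindeg}
If $\delta\geq4$ and $x\in\C$, then each non-identity element of $G_x$ moves at least $k/8$ neighbours of $x$.
\end{lemma}

\begin{proof}
Take $x=\mathbf 0$ and regard a vertex as the set of weight $1$ vertices that it covers. By \cite[Lemma~2.16]{GGHP}, each vertex of weight $2$ is covered by the same number $\lambda>0$ of codewords of weight $\delta$. Let $g\neq1$ fix $x$, let $\Lambda$ be the set of neighbours that it moves, and let $y\in\Lambda$.

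There are $\lambda(k-q+1)/(\delta-1)\geq2\lambda$ codewords of weight $\delta$ containing $y$. At most $\lambda$ of them contain $y^g$, so at least half are moved by $g$. A codeword that is moved is moved a distance at least $\delta$, and so contains at least $\delta/2$ elements of $\Lambda$. Counting pairs gives
\[
\lambda|\Lambda|\geq\Bigl(\frac\delta2-1\Bigr)\frac{\lambda(k-q+1)}{2(\delta-1)}\geq\frac{\lambda(k-q+1)}6\geq\frac{\lambda k}8.\qedhere
\]
\end{proof}

\subsection{Finite groups}

Let $p$ be a prime. A subgroup of $p$-power index meets each subnormal subgroup $S$ in a subgroup of $p$-power index in $S$. A group is \emph{$p$-nilpotent} if it has a normal $p'$-subgroup of $p$-power index.

\begin{lemma}\label{lem:fix}
Let $U$ be a direct sum of non-trivial irreducible $\F_pL$-modules. A subgroup $H$ of $p$-power index in $L$ fixes no non-zero vector of $U$.
\end{lemma}

\begin{proof}
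Otherwise the permutation module on the cosets of $H$ has a non-trivial irreducible quotient. But a Sylow $p$-subgroup is transitive on these cosets, so every proper submodule consists of vectors with coordinate sum zero.
\end{proof}

We use the following published results.

\begin{enumerate}[(R1)]
\item \cite{Gur} A proper subgroup of $p$-power index in a non-abelian simple group $T$ is maximal. If one exists and $|T|$ is large, then either $T=A_t$ and the subgroup is $A_{t-1}$, or $T=\PSL_t(r)$ with $p\nmid r$.

\item Let $R$ be quasisimple, with a non-trivial absolutely irreducible module $U$ of dimension $d$ over $\F_r$, where $r$ is a power of $p$; see \cite[Chapter~5]{KL}.
\begin{itemize}
\item If $R$ is sporadic, or of Lie type in characteristic other than $p$, then $\log|\Aut R|=O(\log^2d)$ \cite{LS}.
\item If $R/Z(R)=A_t$ with $t$ large, then $d\geq t(t-5)/4$ or $U$ is the fully deleted permutation module \cite{James,Wag}.
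\item Let $R$ be of Lie type in characteristic $p$, with algebraic group of dimension $\Delta$. By Steinberg's theorem, $U$ is a tensor product of distinct Frobenius twists of $j\geq1$ non-trivial restricted modules, and $|R|\leq r^{j\Delta}$. If the rank tends to infinity, then either $U$ is a twist of the natural module or its dual, or $d\geq(\frac12-o(1))j\Delta$ \cite{Lub}. The group $\Out(R)$ is $p$-nilpotent unless $p=3$ and $R$ has type $D_4$.
\end{itemize}

\item (Hering; see \cite[Appendix~1]{Lie}.) Let $L\leq\GL(W)$ be transitive on the non-zero vectors of a large $\F_p$-space $W$. Then $W=\F_r^a$ and $L$ has a normal subgroup $R$, where $R=1$ and $a=1$, or $R$ is $\SL_a(r)$, $\Sp_a(r)$ or $G_2(r)$ on its natural module. The quotient $L/R$ is an extension of a subgroup of $\F_r^\times$ by a subgroup of $\Aut(\F_r)$.

\item \cite{vB,Lie}; see also \cite[Theorem~11.4.1]{BVM}. Let a primitive affine group $W\rtimes L$ act distance-transitively on a graph with vertex set $W$, valency at least $3$ and diameter at least $2$, where $|W|$ is large. If the diameter is at least $3$, then the graph is a Hamming graph, a halved, folded or folded halved cube, a bilinear, alternating or Hermitian forms graph, or an affine $E_6$ graph. If the diameter is $2$, then either $L\leq\GaL_1(|W|)$, or the graph or its complement is a Hamming, bilinear forms, alternating forms, affine polar, affine half-spin or Suzuki--Tits graph. In each case $W$ is the usual translation group.
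\end{enumerate}

\section{Action on the alphabet}\label{sec:alph}

If $\C$ is $G$-completely transitive with $\delta\geq3$, then $G$ is transitive on $\N$, and the stabiliser $G_i$ of an entry $i$ induces a $2$-transitive group on the copy $\Q_i$ of the alphabet \cite[Propositions~2.5 and~2.7]{GGHP}. This group is affine or almost simple.

\begin{proposition}\label{prop:alph}
Let $\C$ be $G$-completely transitive with $q\geq3$ and $\delta\geq4$. For large $k$ the action on the alphabet is affine.
\end{proposition}

\begin{proof}
Suppose that it is almost simple with socle $T$, so that $q\geq5$. By \cite[Theorem~1.1]{GH}, a $(G,2)$-neighbour-transitive code with $\delta\geq3$, an almost simple action on the alphabet and a non-trivial kernel on $\N$ has $n=3$. Hence $G$ is faithful on $\N$. As $G$ has at most $n+1$ orbits on vertices, $(n+1)|G|\geq q^n$, and so $n\to\infty$.

A quasiprimitive group of degree $n$ has order less than $4^n$ or contains $A_n$ \cite{PSh}. In the second case $q=n-1$. Both cases contradict the inequality above. So $G$ has a minimal normal subgroup $A$ that is intransitive on $\N$.

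Assume that $\mathbf 0\in\C$. For each $A$-orbit $B$, let $O_B$ be the $G_B$-orbit of the zero word in $\Q^B$. Since $G_{\mathbf 0}$ is transitive on $\N$, the group $G$ permutes the sets $O_B$. Hence the number $\tau(x)$ of orbits $B$ with $x|_B\notin O_B$ is constant on cells. If $\tau=1$ on $\C_1$, then a vertex of weight $2$ has $\tau=2$ or $\tau\leq1$ according as its support meets two $A$-orbits or one. This is impossible, so $\tau=0$ on $\C_1$. Thus $O_B$ is closed under adjacency, and the group $H$ induced by $G_B$ on $\Q^B$ is transitive.

As $q^{|B|}$ does not divide $|B|!$, the kernel of $H$ on $B$ is non-trivial. Its socle is subdirect in $T^B$, and so is a product of diagonal copies of $T$ with disjoint supports. The image of $A$ is a normal subgroup of $H$ and a direct product of simple groups. So it induces inner automorphisms on each of these copies. Since $A$ is transitive on $B$, there is only one copy, and its actions on the sets $\Q_i$, $i\in B$, are equivalent. This normal subgroup of $H$ has an orbit of length $q$ on $\Q^B$, and also a longer orbit. That contradicts the transitivity of $H$.
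\end{proof}

When the action on the alphabet is affine, we may replace $\C$ by an equivalent code so that $\Q=\F_p^f$ and $G\leq\AGL_f(p)\wr S_n$; see \cite{PSc}. Then $G$ consists of affine maps of $\Q^n$, and it normalises the group $T_D$ of translations by
\[
D=\{v\in\Q^n\mid \C+v=\C\}.
\]
We may assume that $T_D\leq G$. Put $V=\Q^n/D$ and choose an irreducible $G$-submodule $W$ of $V$. Let $\hG$ be generated by $G$ and the translations by the preimage of $W$. By the definition of $D$, the group $\hG$ does not preserve $\C$. We keep this notation in the next two sections.

\section{Action on the translates}\label{sec:trans}

We work under the following hypothesis. Case (b) is needed only in Section~\ref{sec:antip}.

\begin{hypothesis}\label{hyp}
The code $\C$ is $G$-completely transitive as above, $q=p^f\geq3$, the size of $\C$ is a power of $p$, and $\hG$ is transitive on the vertices of $\Gamma$. Either (a) $\delta\geq4$, or (b) $\delta=3$, $\rho=1$ and $p\nmid n$. The stabiliser of a codeword has a subgroup $Y$ of $p$-power index in which each non-identity element moves at least $k/8$ neighbours of that codeword.
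\end{hypothesis}

In case (a) the last condition is automatic, by Lemma~\ref{lem:mindeg}.

Let $N$ be the kernel of the action of $\hG$ on the translates $\C+w$, $w\in W$. Then $\hG/N=W\rtimes L$, where $L=G/N$ is faithful and irreducible on $W$. Every vertex lies in a translate, so an element of $N$ either fixes it or moves it a distance at least $\delta$. An element of $N$ that fixes a vertex therefore fixes its neighbours and is trivial. Thus $N$ is a semi-regular $p$-group, and $\Gamma$ covers the graph $\Sigma$ whose vertices are the $N$-orbits.

We use the same names for cells and lines of $\Gamma$ and for their images in $\Sigma$. The group $WL$ is arc-transitive on $\Sigma$, and the orbits of $L$ are the cells. The stabiliser of a vertex is faithful on its neighbours. If $x\in\C$, then $L_x\cong G_x$ has $p$-power index in $L$.

\begin{lemma}\label{lem:semireg}
The group $W$ is semi-regular on $\Sigma$. If $p\nmid n$, then $N=T_D$.
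\end{lemma}

\begin{proof}
If $p\nmid n$, then the normal $p$-subgroup $N$ fixes every entry. It induces on $\Q_i$ a normal $p$-subgroup of a $2$-transitive affine group, so it consists of translations. Hence $N=T_D$, and $W$ is semi-regular on $\Sigma=V$.

It remains to consider case (a). Suppose that $W_x\neq1$. Then the orbits of $W_x$ on the neighbours of $x$ have a common length $u>1$, which does not depend on $x$. Let $R(x)$ be the union of the sets $x^{W_y}\setminus\{x\}$ over all neighbours $y$ of $x$. As $W$ is abelian, $W_y$ is constant on each $W_x$-orbit, so $0<|R(x)|\leq(k/u)(u-1)<k$. The set $R(x)$ is invariant under the stabiliser of $x$, so it contains no neighbour of $x$. Hence $R(x)\subseteq\C_2$ for $x\in\C$, and by transitivity these sets cover $\C_2$. This gives $k_2<k$, contrary to Lemma~\ref{lem:basic}.
\end{proof}

Write $L(x)$ for the stabiliser in $L$ of the $W$-orbit $x+W$. As $L$ is transitive on the $W$-orbits, $L(x)$ has $p$-power index. Its orbits on $x+W$ are the $\rho+1$ intersections with the cells, and their sizes are proportional to the sizes of the cells. By Lemma~\ref{lem:basic}, each divisor of $|L|$ occurs at most twice as such a size. The usual estimates for the sum and the number of divisors give
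\begin{equation}\label{eq:size}
k<|W|\leq|L|^{1+o(1)}\qquad\text{and}\qquad\rho+1\leq|L|^{o(1)}.
\end{equation}

Our aim is to prove that $L_x=L(x)=L$ for $x\in\C$. We begin with two tools.

\begin{lemma}\label{lem:line}
Let $L$ preserve a decomposition $W=W_1\oplus\cdots\oplus W_m$. For $z\in\Sigma$, put $\nu_j(z)=0$ if $z+w\in\C$ for some $w\in W$ with $w_j=0$, and put $\nu_j(z)=1$ otherwise. Then $\nu=\sum_j\nu_j$ is constant on cells, and its value $\sigma$ on $\C_1$ is at most $2$.
\end{lemma}

\begin{proof}
The function $\nu$ is $L$-invariant. Let $x_1,x_2,x_3$ be collinear with $x_1\in\C$, and put $F(v)=(\nu(x_i+v))_{i=1,2,3}$ for $v\in W$. Two coordinates of $F(v)$ always agree, by Lemma~\ref{lem:basic}. Since $\nu_j(x_i+v)$ depends only on $v_j$,
\[
F(v)-F(0)=\sum_j\bigl(F(v_j)-F(0)\bigr),
\]
and each summand has coordinates in $\{0,\pm1\}$. Now $F(0)=(0,\sigma,\sigma)$. If $\sigma\geq3$, then the last two coordinates of each $F(v_j)$ agree, and so the same holds for $F(v)$. But $F(v)=(\sigma,0,\sigma)$ when $x_2+v\in\C$.
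\end{proof}

\begin{lemma}\label{lem:alt}
Let $m$ be bounded, and let $T_1\times\cdots\times T_m\cong A_t^m$ be a normal subgroup of $L$ of index at most $\exp(t^{1/3})$. Suppose that $W=\bigoplus_j[W,T_j]$ and that $[W,T_j]$ is a sum of fully deleted permutation modules for $T_j$. Then $t$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $t\to\infty$, and let $y\in\Sigma$. By (R1), $L(y)\cap T_1$ contains a $p'$-element $g\neq1$ moving at most four letters. Some element $h=gw$, with $w\in W$, fixes $y$. By Lemma~\ref{lem:semireg}, $h$ has the same order as $g$, so $w\in[W,g]$. The element $h$ moves some neighbour $x$ of $y$. After conjugating by an element of $W$ we may assume that $x\in\C$. Then $z=x^h$ lies in $\C_1\cup\C_2$.

The pointwise stabiliser in $T_1$ of the letters moved by $g$ commutes with $h$, and so do $T_2,\ldots,T_m$. Their elements that fix $x$ therefore fix $z$. Hence
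\[
k\leq|z^L|\leq t^{m+4}\exp(t^{1/3})<\binom{t-1}{\lfloor\sqrt t\rfloor}.
\]
Now $Y\cap T_1$ contains a subgroup $A_{t-1}$, which permutes the $k$ neighbours of a codeword. By \cite[Theorem~5.2A]{DM}, the stabiliser of each neighbour contains all $3$-cycles that avoid some set of at most $\sqrt t$ letters. So on average a $3$-cycle moves $o(k)$ neighbours, contrary to Hypothesis~\ref{hyp}.
\end{proof}

\begin{lemma}\label{lem:section}
For large $k$, each $W$-orbit in $\Sigma$ contains exactly one codeword.
\end{lemma}

\begin{proof}
Let $x$ be the codeword fixed by $Y$. By Lemma~\ref{lem:fix}, it is the only fixed point of $L_x$ in $x+W$. So it is enough to show that $L(x)$ has a fixed point there. This holds if some normal subgroup of $L(x)$ has a unique fixed point in $x+W$.

A non-trivial abelian normal subgroup of $L$ is a $p'$-group with no non-zero fixed vector, so it is such a subgroup. We may therefore assume that the socle of $L$ is a product $T_1\times\cdots\times T_m$ of non-abelian simple groups. Put $K_j=T_j\cap L(x)$. The homogeneous components of $W$ for the socle are conjugate under $L$, so they are all non-trivial for the same number of factors.

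Suppose that a component $U$ is non-trivial for two factors, say $T_1$ and $T_2$. The affine action of $K_1$ on the corresponding quotient of $x+W$ defines a class in $H^1(K_1,U)$, and $K_2$ fixes this class. As a $T_2$-module, $H^1(K_1,U)$ is a section of a sum of copies of $U$. So the class is zero, by Lemma~\ref{lem:fix}. Thus $K_1$ has a fixed point in this quotient. It is unique, so every $K_j$ fixes it. Applying this to all components shows that $K_1\times\cdots\times K_m$ has a unique fixed point in $x+W$, as required.

Otherwise $W=\bigoplus_jW_j$ with $W_j=[W,T_j]$, and $L\leq\Aut(T)\wr S_m$ with $T\cong T_j$. For a codeword $x'$, let $J(x')$ be the set of $j$ such that $T_j$ moves $x'$. Its size does not depend on $x'$. If it is empty, then $x$ is the unique fixed point of the socle in $x+W$, so assume that it is not. Note that $J(x')=J(x'+w)$ whenever $x'+w$ is also a codeword. Indeed, if $T_j$ fixes $x'$, then $T_j\cap L_{x'+w}$ fixes $w_j$, so $w_j=0$ by Lemma~\ref{lem:fix}.

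We now bound $m$. Each group $H_j=T_j\cap L_x$ meets $Y$ non-trivially, so it moves at least $k/8$ neighbours of $x$. Suppose that $H_j$ moves the neighbour $y$ and that $\nu_j(y)=0$. Choose a codeword $y'=y+w$ with $w_j=0$. The stabiliser of $y$ in $L$ fixes $x$, so $T_j\cap L_{y'}=T_j\cap L_y$ is a proper subgroup of $H_j$. It has $p$-power index in $T_j$, so (R1) gives $H_j=T_j$. Thus $j\in J(y')\setminus J(x)$.

By Lemma~\ref{lem:line}, $\nu_j(y)=1$ for at most two values of $j$. So each neighbour is moved by at most two of the groups $H_j$ with $j\in J(x)$, which gives $|J(x)|\leq16$. Each neighbour is then moved by at most $18$ of the groups $H_j$ in all, so $m\leq144$.

By \eqref{eq:size}, we now have $|T|\to\infty$ and $|W_j|\leq|\Aut T|^{1+o(1)}$. As $J(x)\neq\emptyset$, the group $T$ has a proper subgroup of $p$-power index. By (R1) and (R2), $T$ is alternating and $W_j$ is a sum of fully deleted permutation modules. This contradicts Lemma~\ref{lem:alt}.
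\end{proof}

For the rest of the section, $\delta\geq4$ and $k$ is large. For a vertex $z$, let $\varphi(z)$ be the unique $w\in W$ with $z\in\C+w$.

\begin{lemma}\label{lem:prim}
The linear group $L$ is primitive on $W$.
\end{lemma}

\begin{proof}
Suppose that $L$ preserves $W=W_1\oplus\cdots\oplus W_m$ with $m\geq2$. We have $|W_j|\geq3$, as otherwise $L$ fixes a non-zero vector. The \emph{support} of $w\in W$ is the set of $j$ with $w_j\neq0$. Thus $\nu(z)$ is the size of the support of $\varphi(z)$.

We work in $\Gamma$, and call the vectors $\varphi(y)-\varphi(x)$, for $y$ adjacent to $x$, the \emph{steps} at $x$. Every step has support of size $\sigma\in\{1,2\}$. Two steps at $x$ on different lines differ in exactly $\sigma'\geq1$ components, where $\sigma'$ is the value of $\nu$ on $\C_2$. Both statements follow by translating one vertex into $\C$.

Suppose that $\sigma=1$. Then all steps along a line lie in one summand. If $\sigma'=1$, then all lines use the same summand, by connectedness, although $\varphi$ is onto. If $\sigma'=2$, then different lines through a vertex use different summands. Opposite edges of a quadrangle then have equal steps, and $\varphi$ is injective on $\Gamma$. This gives $|\C|=1$. Hence $\sigma=2$.

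Let $s,t$ be two steps at $x$ on one line. If their supports were $\{1,2\}$ and $\{1,3\}$, then $s_1=t_1$. For $w\in W_2\setminus\{0,-s_2\}$, the vectors $w$, $w+s$, $w+t$ would have supports of sizes $1,2,3$, so a translate of the line would meet three cells. Hence $s$ and $t$ have the same support, say $\{1,2\}$, and they differ in both components.

Let $s'$ be a step at $x$ on another line. If $\sigma'=1$, then $s'$ is $s_1+t_2$ or $t_1+s_2$. This is impossible, since there are $(n-1)(q-1)>2$ distinct steps $s'$. So $\sigma'\geq2$. If $s'_1=s_1$, then $s'$ has support other than $\{1,2\}$, and it differs from $s$ in two components and from $t$ in three. This too is impossible. We have shown that
\begin{equation}\label{eq:steps}
\text{no two steps at a vertex have a non-zero component in common.}
\end{equation}

Let $Z$ be the set of vertices with $\nu=1$. It is a union of cells $\C_i$ with $i\geq3$. By \eqref{eq:steps}, a vertex of $Z$ has at most one neighbour in $Z$, and a vertex with $\nu=2$ has at most two.

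Given a step $s$ at $x$ and $j$ in its support, translate $x$ to the vertex $z$ with $\varphi(z)=-s_j$. Then $z\in Z$, and $z$ has a neighbour $z'\in Z$. The other vertices of the line $zz'$ have $\nu=2$. So $z$ and $z'$ lie in the same cell $\C_i$, and $a_i=1$.

Suppose that $i<\rho$. At least $i$ lines through $z$ meet $\C_{i-1}$, and those other than $zz'$ meet it in $q-1$ vertices. By Lemma~\ref{lem:basic}(1), $q=3$ and the only line through $z$ meeting $\C_{i+1}$ is $zz'$. The third vertex of $zz'$ then has $2(n-1)>2$ neighbours in $\C_i$, a contradiction. Hence $i=\rho$.

All neighbours of $z$ other than $z'$ now lie in $\C_{\rho-1}$, so they have $\nu=2$. Thus every step at $x$ has $j$ in its support. It follows that all steps at $x$ have the same support, and $m=2$ by connectedness. A cell in $Z$ other than $\C_\rho$ would contain no edge, so $Z=\C_\rho$ by Lemma~\ref{lem:basic}. As $a_\rho=1$, each non-zero vector of $W_1$ is the first component of exactly one step at each vertex. Hence $|W|=(k+1)^2$ and $k_\rho=2k$. Also every vertex of $\C_2$ has a neighbour in $Z$, so $\rho=3$. Then $k_2=k^2-k$, contrary to Lemma~\ref{lem:basic}(3).
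\end{proof}

\begin{lemma}\label{lem:cayley}
For large $k$, the group $W$ is transitive on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose not. Then $L_x\neq L$ for $x\in\C$, and by arc-transitivity no edge lies within a $W$-orbit. The orbits of $L_x$ on $W$ are the sets $O_i=\{w\mid x+w\in\C_i\}$, with $|O_1|=k$ and $|O_2|=k_2$. Let $X$ be the kernel of $L$ on $\C$. It contains every subnormal subgroup that has no proper subgroup of $p$-power index.

If $s\in O_1$ and $g\in X$, then $x+s$ and $x+s^g$ are adjacent to the same codeword. Translating by $-s$ gives
\begin{equation}\label{eq:twin}
s^g-s\in O_2\cup\{0\}\qquad(s\in O_1,\ g\in X).
\end{equation}
In particular $-1\notin L$ if $p$ is odd, since $|O_2|>|O_1|$.

Suppose that $L_x\leq M\trianglelefteq L$. Then $WM$ contains all vertex stabilisers, so each neighbourhood lies in one $WM$-orbit. Every edge lies in a triangle, so $WM$ is transitive and $M=L$. We therefore obtain a contradiction if we find a normal subgroup $F\leq X$ of $L$ with $L/F$ $p$-nilpotent.

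We use the standard structure of a primitive linear group. Let $\F_r$ be maximal among the fields of endomorphisms of $W$ normalised by $L$. Put $|W|=r^a$ and $L^\circ=C_L(\F_r)$, so that $L/L^\circ$ is cyclic of order at most $\log_2r$. The generalised Fitting subgroup $F$ of $L^\circ$ is a central product of a scalar group and of groups $R_1,\ldots,R_\ell$, each quasisimple or of symplectic type. Moreover $W=U_0\otimes U_1\otimes\cdots\otimes U_\ell$ over $\F_r$, where $R_i$ acts absolutely irreducibly on $U_i$ and trivially on the other factors. Let $d_i=\dim U_i\geq2$, and let $r^{e_i}$ be the order of $N_{\GL(U_i)}(R_i)$ modulo scalars. Then $e_i\leq d_i^2-1$, and \eqref{eq:size} gives
\begin{equation}\label{eq:a}
a\leq(1+o(1))\Bigl(2+\log_2\ell!+\sum_ie_i\Bigr).
\end{equation}

\emph{Case 1: $a\to\infty$.} We have $\ell\leq\log_2a$, and all but two of the $d_i$ are at most $a^{1/3}$. By \eqref{eq:a}, some factor $R$, with parameters $d$ and $e$, has $e\geq a/3$. Hence $d\to\infty$ and $|W|\leq|\Aut R|^3$. A group of symplectic type has $e=O(\log^2d)$. So, by (R2), $R$ is alternating on its fully deleted permutation module, or is classical in characteristic $p$ with rank tending to infinity.

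If $R=A_t$, then $r^{a/d}\leq t^4$. Hence $R$ is normal in $L$, of index at most $2r^{1+(a/d)^2}=\exp(O(\log^2t))$. This contradicts Lemma~\ref{lem:alt}. So $R$ is classical, and $R\leq X$ by (R1).

Suppose that the module for $R$ is not natural. Then $e\leq(2+o(1))d$ by (R2), so the other factors have bounded dimension, and \eqref{eq:a} gives $a\leq2d$. If there is a second factor, it has dimension $2$. It would contain $-1$ if $p$ were odd, so it is $\SL_2(2^i)$ and $p=2$. In either case $F\leq X$. The quotient $L/F$ embeds in the product of $L/L^\circ$ and the groups $\Out(R_i)$, so it is $p$-nilpotent. This is a contradiction.

So $W$ is, as an $\F_pR$-module, a sum of $b$ copies of the natural module $\F_u^m$, where $m\to\infty$ and $b\leq4m$. The \emph{rank} of $w\in W$ is the dimension of the span of its $b$ components. It equals the composition length of the submodule generated by $w$, so it is preserved by $N_L(R)$. Let $s\in O_1$. Some long root element $g\in R$ moves $s$, and then $s^g-s$ has rank at most $2$. There are at most $u^{2(m+b)}$ such vectors for each conjugate of $R$. So \eqref{eq:twin} gives $k<k_2\leq u^{11m}$. By Witt's lemma, twelve independent vectors have an orbit of length at least $u^{12m-O(1)}$. Hence the components of $s$ span a space $E$ of dimension at most $11$.

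Write the form on $E$ as $\beta+\beta^*$, where $\beta$ is sesquilinear and $\beta^*$ is its transpose, with the appropriate sign and conjugation. In the orthogonal case choose $\beta$ so that $\beta(v,v)$ is the quadratic form, and in the linear case take all forms to be zero. As $m$ is large, Witt's lemma gives $g\in R$ with $E\cap E^g=0$ and $(v,w^g)=\beta(v,w)$ for $v,w\in E$. Then $v\mapsto v^g-v$ is an isometric embedding of $E$. So $s^g-s\in s^R\subseteq O_1$, contrary to \eqref{eq:twin}.

\emph{Case 2: $a$ is bounded.} Now $r\to\infty$, and $L$ has at most $\rho+1=r^{o(1)}$ orbits on $W$. Consider an $L$-orbit of $h$ factors isomorphic to $R$, with parameters $d$ and $e$, and let $U$ be the tensor product of their modules. On the projective points of $U$, the group $L$ induces a group of order at most $r^{he+o(1)}$. Points in different orbits give pure tensors of $W$ in different orbits. Hence
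\begin{equation}\label{eq:h}
he\geq d^h-1-o(1).
\end{equation}
So $|R|\to\infty$. Therefore $R$ is of Lie type in characteristic $p$, and $F\leq X$. In the notation of (R2), we have $e\leq j\Delta+o(1)$, $\Delta\leq d_0^2-1$ and $d\geq d_0^j$, where $d_0$ is the least dimension of a restricted factor. Also $h\leq3$, with $d=2$ if $h=3$.

Let $\Lambda$ and $\Lambda^\circ$ be the groups of outer automorphisms that $L$ and $L^\circ$ induce on the product of the $h$ factors. The quotient $L/F$ embeds in the product of $L/L^\circ$ and the groups $\Lambda$ for the various orbits. So it suffices to show that $\Lambda$ is $p$-nilpotent. Note that $\Lambda/\Lambda^\circ$ is cyclic.

If $h=3$, then $p=2$ since $-1\notin L$. So $R=\SL_2(2^i)$ and $\Lambda^\circ\leq S_3$, and $\Lambda$ is $2$-nilpotent.

Let $h=2$. If $p=2$, then $\Lambda\leq\Out(R)\wr S_2$ is $2$-nilpotent. If $p$ is odd, then we claim that $\Lambda^\circ$ is a $p'$-group. Otherwise an outer automorphism of $R$ of order $p$ preserves its module. Either it permutes the restricted factors freely, so that $j\geq3$, or it is a triality, so that $\Delta=28$ and $d_0\geq28$. Both possibilities contradict \eqref{eq:h}.

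Let $h=1$. Then $\Lambda$ is $p$-nilpotent unless $p=3$, the group $R$ has type $D_4$, and the derived subgroup of $\Lambda$ contains a triality. In that event the triality lies in $\Lambda^\circ$, so $d_0\geq28$. By \eqref{eq:h}, $j=1$, the module $U$ is the Lie algebra, and $R$ is defined over $\F_r$. Then $R$ has at least $r^4$ orbits of semisimple elements on $U$. So $L$ has at least $r^{3-o(1)}$ orbits on projective points, a contradiction.
\end{proof}

\begin{proposition}\label{prop:main}
Assume Hypothesis~\ref{hyp} with $\delta\geq4$. For large $k$, the code $\C$ is equivalent to a code in line 1 or line 2 of Table~\ref{tab}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:section} and~\ref{lem:cayley}, $\C$ is a single vertex of $\Sigma$. So $WL$ is a primitive affine distance-transitive group on $\Sigma$, of diameter $\rho\geq2$. Triangles of $\Sigma$ lift to $\Gamma$ because $\delta\geq4$. Hence each edge lies in a unique maximal clique, and this has size $q$. The Singleton bound gives $|W|\geq q^3$. We apply (R4).

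Suppose that $\rho=2$ and $L\leq\GaL_1(p^c)$, where $|W|=p^c$. The neighbours of $0$ form a union of cosets of a subgroup of index at most $2c$ in $\F_{p^c}^\times$. By the evaluation of Gauss sums, the non-trivial eigenvalues of $\Sigma$ have absolute value at most $2c|W|^{1/2}$. Counting triangles gives $q-2\geq k^2/|W|-2c|W|^{1/2}=|W|^{1-o(1)}$, a contradiction.

The complements in (R4) are excluded because $k_2\geq3k/2$. Among the remaining graphs, the condition on cliques leaves only the Hamming graphs, the Hermitian forms graphs (including $VO_4^-(q)$) and the Suzuki--Tits graphs. If $\Sigma$ is a Hamming graph, then it is $H(n,q)$, so $N=1$ and $|\C|=1$. In the other two cases $n\equiv1\pmod p$. By Lemma~\ref{lem:semireg}, $N=T_D$, so $\C$ is a coset of $D$ and $V=W$. The map $\Q^n\to W$ has kernel $D$ and takes the spaces $\Q_i$ onto the maximal cliques through $0$. These are the $1$-dimensional $\F_q$-spaces listed in Table~\ref{tab}.
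\end{proof}

\section{Antipodal codes}\label{sec:antip}

In this section $\delta\geq4$, the size of $\C$ is a power of $p$, and $\hG$ is intransitive. By Lemma~\ref{lem:over}, $\rho\geq3$ and $\hC=\C+W=\C\cup\C_\rho$. The cosets of $W$ in $\hC/D$ are permuted transitively by $G$, so their number divides $|\C|$. Hence $|\hC|$ and $\iota=|\hC|/|\C|$ are powers of $p$. The next lemma is an analogue of Delsarte's theorem on the weights of two-weight codes.

\begin{lemma}\label{lem:eig}
Suppose that $\rho\in\{3,4\}$. Put $\varepsilon=q-2-c_2$ if $\rho=3$, and $\varepsilon=q-2$ if $\rho=4$. The roots $\theta>0>\theta'$ of $X^2-\varepsilon X-k$ are integers congruent to $-n$ modulo $q$, and $\theta-\theta'$ is a power of $p$.
\end{lemma}

\begin{proof}
The code $\hC$ has minimum distance $\rho$, so $b_{\rho-1}=1$, $a_\rho=0$ and $|\C_{\rho-1}|=(\iota-1)|\C_1|$. If $\rho=3$, this gives $b_1=(\iota-1)c_2$. If $\rho=4$, it gives $b_2=(\iota-1)c_2$, and also $a_3=q-2$.

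Let $F_\theta$ take the values $\iota-1$, $(\iota-1)\theta/k$, $-\theta/k$, $-1$ on $\C,\C_1,\C_{\rho-1},\C_\rho$, and the value $0$ elsewhere. By substitution, $F_\theta$ is an eigenfunction of $\Gamma$ with eigenvalue $\theta$, and the same holds for $\theta'$. The eigenvalues of $\Gamma$ have the form $k-qi$, which proves the first claim.

The function $(\theta F_{\theta'}-\theta'F_\theta)/(\theta-\theta')$ has integer values. Its component in the $\theta$-eigenspace takes the value $-1/(\theta-\theta')$ on $\C_{\rho-1}$. The projections onto the eigenspaces of $\Gamma$ have entries in $q^{-n}\mathbb Z$, so $\theta-\theta'$ divides $q^n$.
\end{proof}

\begin{proposition}\label{prop:three}
If $\rho=3$ and $k$ is large, then $\C$ is equivalent to a code in line 3 of Table~\ref{tab}.
\end{proposition}

\begin{proof}
The code $\hC$ is perfect, so $k+1=q^e$ for some $e\geq2$, and $n\equiv1\pmod q$. Put $P=\theta-\theta'$. Then $q\mid P$ and $\theta(P-\theta)=q^e-1$. Thus $P\leq q^e$, so $P$ divides $\theta^2-1$. Since $\theta\equiv-1\pmod q$ and $q\geq3$, either $\theta=P-1$, or $p=2$ and $\theta=P/2-1$. The first option gives $c_2=q-P\leq0$. Hence
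\[
p=2,\qquad c_2=q,\qquad \iota=1+b_1/c_2=q^{e-1}.
\]

We next show that $\C$ is a coset of $D$. Consider $\hC$, with the group generated by $G$ and all translations preserving $\hC$. It satisfies Hypothesis~\ref{hyp}(b), where $Y$ is the stabiliser in $G$ of a word of $\C$. By Lemma~\ref{lem:semireg}, the corresponding linear group is $L=G/T_D$. By Lemma~\ref{lem:section}, $L$ is transitive on the non-zero vectors of a space of size $q^e$. Let $R$ be as in (R3).

The quotient $L/R$ is $2$-nilpotent. So, by (R1), the smallest normal subgroup $X$ of $2$-power index in $L$ lies in every subgroup of $2$-power index. Hence $X$ fixes each point of $\C/D$. As $X\neq1$, its fixed points form a proper $G$-invariant affine subspace of $V$. By Lemma~\ref{lem:over}, applied to $G$ and the translations of this subspace, it is $\C/D$ or $\hC/D$. In the second case $\C_3/D$ is an orbit of the $2$-group $L/X$, so $\iota-1$ is a power of $2$. This is false, since $\iota\geq4$.

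So we may take $\C=D$. Then $|W|=q^{e-1}$ and $|V/W|=q^e$, and $L$ is transitive on the non-zero vectors of both spaces. The group $R$ has no non-trivial $\F_2$-module smaller than its natural module, so it is trivial on $W$. Hence $q^{e-1}-1$ divides $|L/R|$, which divides $(q^e-1)ef$. Thus $(q^{e-1}-1)/(q-1)$ divides $ef$, and $e=2$ for large $k$. So $n=q+1$ and $|V|=q^3$. Regard the $\Q_i$ as subspaces of $V$. Their non-zero vectors form an $L$-orbit $S$, which maps bijectively onto the non-zero vectors of $V/W$.

Suppose that $R\neq1$. It is transitive on the $q+1$ spaces $\Q_i$, so $R=\SL_2(q)$. The $R$-orbit $S$ spans $V$ and contains three vectors with sum zero, so $V$ has no trivial quotient. The group $H^1(\SL_2(q),\F_q^2)$ has order $q$ \cite{CPS}, so $V$ is the $3$-dimensional orthogonal module. Each $\Q_i$ is fixed pointwise by a Sylow $2$-subgroup of $R$, and the quadratic form is additive on the fixed space of that subgroup. The form is constant on $S$, so it vanishes there. Thus the $\Q_i$ are the points of a conic.

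Suppose that $R=1$. Then $Z=L\cap\F_{q^2}^\times$ has index at most $2f$ in both $L$ and $\F_{q^2}^\times$. The stabiliser of $\Q_i$ in $Z$ has order at least $(q-1)/(2f)$, so it spans the subfield $\F_q$. Hence $Z\cap\F_q^\times$ makes $V$ into an $\F_q$-space in which the $\Q_i$ are the points of an oval.

The elements of norm $1$ in $Z$ form a subgroup $Z_1$ of index at most $2f$ in the cyclic group of order $q+1$. We have $V=W\oplus\F_{q^2}$, with $Z_1$ trivial on $W$. The oval is a union of $Z_1$-orbits, so it misses the line $\F_{q^2}$, and it also misses the point $W$. It therefore contains a $Z_1$-orbit $O$ on a conic $\{(w,\zeta)\mid\zeta^{q+1}=1\}$ with nucleus $W$.

We finish with a familiar argument from the theory of arcs. Take a point of the oval off this conic. Projection from it is a fractional linear involution in $\zeta$ that maps $\{0,\infty\}$ to a disjoint pair. By Weil's bound for character sums, it maps at least $(q+1)/(4f^2)-O(\sqrt q)$ points of $O$ into $O$. So the point lies on a secant of $O$, which is impossible. Hence the oval is the conic.
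\end{proof}

To exclude $\rho\geq5$ we need one property of the examples.

\begin{lemma}\label{lem:span}
Each code in Table~\ref{tab} is spanned by its codewords of weight $4$.
\end{lemma}

\begin{proof}
We must show that a function $F$ on the columns that satisfies all four-term linear relations between them is linear. For a conic this is clear, since any three columns form a basis.

For an ovoid, we may assume that $F$ vanishes at four points that are not coplanar. Its zero set contains every plane section that it meets in three points. The plane sections through one of the four points are the lines of an affine plane of order $q\geq3$. The other three points generate this plane, so $F=0$.

In line 1, regard $F$ as a function on $\F_{q^2}^m$ with $F(\lambda v)=\lambda^{q+1}F(v)$. By the ovoid case, $F$ is a Hermitian form on each $2$-space. It suffices to prove the same for each $3$-space, since the polarisation of $F$ is then sesquilinear. On a $3$-space, $F$ is in each variable $x$ a combination of $1,x,x^q,x^{q+1}$. By homogeneity, each monomial has degree $i+jq\equiv1+q\pmod{q^2-1}$ with $0\leq i,j\leq3$. So $i=j=1$, except for the monomial $(xyz)^4$ when $q=3$. That monomial does not occur, because it has degree $8$ on the affine line $(1,z+1,z)$.
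\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
In each line of Table~\ref{tab}, any three columns are independent and some four are dependent, so $\delta=4$. The group $\GL_m(q^2)$ is transitive on the Hermitian matrices of each rank. The group $\Sz(q)$ has two orbits on the points of $\PG_3(q)$. For $q$ even, the group of a conic has three orbits on points, and the nucleus lies on no secant. So these codes are completely transitive, with the stated covering radii.

Conversely, choose $k_0>20$ so that Propositions~\ref{prop:alph}, \ref{prop:main} and~\ref{prop:three} hold for $k\geq k_0$, and use induction on $\rho$. By Proposition~\ref{prop:alph}, $q$ is a power of a prime $p$, and hence so is $|\C|$. By the other two propositions we may assume that $\hG$ is intransitive and $\rho\geq4$. Then $\hC$ satisfies the hypotheses of the theorem and has smaller covering radius, so it is equivalent to a code in Table~\ref{tab}.

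By Lemma~\ref{lem:span}, any two words of $\hC$ are joined by a chain of its words with consecutive distances $4$. Some link of such a chain passes from $\C$ to $\C_\rho$, so $\rho=4$. Thus $\hC$ has covering radius $2$ and $n=q^2+1$. In Lemma~\ref{lem:eig} we now have $(\theta-\theta')^2=q^2(4q-3)$, so $4q-3$ is a power of $p$. This forces $q=3$ and $k=20$, a contradiction.
\end{proof}

\section{Codes from quadratic maps}\label{sec:quad}

Let $q$ be any power of a prime $p$. Let $K=\F_{q^a}$ and $E=\F_{q^b}$, where $b=ah$ with $h\geq2$ and $h\equiv2\pmod{q-1}$. The norm $\chi:E^\times\to K^\times$ is onto, and $\chi(c)=c^2$ for $c\in\F_q^\times$. Let $P$ be a set of representatives for $E^\times/\F_q^\times$, and let
\[
\Ham=\Bigl\{z\in\F_q^P\Bigm|\sum_{v\in P}z_vv=0\Bigr\}
\]
be the Hamming code. An element $\lambda\in E^\times$ acts on $\F_q^P$ by $e_v\mapsto ce_{v'}$, where $\lambda v=cv'$ with $c\in\F_q^\times$ and $v'\in P$. This action preserves $\Ham$ and is regular on the vectors of weight $1$. Call a homogeneous $\F_q$-quadratic map $\beta:\F_q^P\to K$ \emph{equivariant} if $\beta(\lambda z)=\chi(\lambda)\beta(z)$ for all $\lambda\in E^\times$.

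\begin{definition}
Let $\N=P\times K$, and call the sets $\{v\}\times K$ \emph{blocks}. For $x\in\F_q^\N$, define $z(x)\in\F_q^P$ and $\mu(x)\in K$ by
\[
z(x)_v=\sum_{t\in K}x_{v,t}\qquad\text{and}\qquad\mu(x)=\sum_{v,t}x_{v,t}\,t.
\]
For an equivariant map $\beta$, put $\C(\beta)=\{x\mid z(x)\in\Ham,\ \mu(x)=\beta(z(x))\}$.
\end{definition}

\begin{proposition}\label{prop:quad}
The code $\C=\C(\beta)$ is completely transitive, with $|\C|=q^{n-a-b}$, $\delta=3$ and $\rho=2$.
\end{proposition}

\begin{proof}
The linear map $(z,\mu)$ is onto, which gives the size. If $z(x)\notin\Ham$, then there is a unique vector $ce_v$ with $z(x)+ce_v\in\Ham$, and then a unique $t$ with $x+ce_{v,t}\in\C$. If $z(x)\in\Ham$, then no neighbour $y$ of $x$ has $z(y)\in\Ham$. Hence $\delta\geq3$, $\rho=2$ and $\C\cup\C_2=z^{-1}(\Ham)$. A word of weight $3$ in $\Ham$ lifts to one in $\C$, so $\delta=3$.

For $x\in z^{-1}(\Ham)$, call $\mu(x)-\beta(z(x))$ the \emph{defect} of $x$. Given an $\F_q$-linear map $\psi:\F_q^P\to K$, let $\pi_\psi$ be the permutation $(v,t)\mapsto(v,t+\psi(e_v))$ of the entries. It preserves $z(x)$ and adds $\psi(z(x))$ to $\mu(x)$.

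Suppose that $x$ and $x'$ have the same defect. Put $u=z(x')-z(x)$, $\psi(z)=\beta(z+u)-\beta(z)-\beta(u)$ and $y=x'-\pi_\psi(x)$. Then $z(y)=u\in\Ham$ and $\mu(y)=\beta(u)$. So the automorphism $w\mapsto\pi_\psi(w)+y$ preserves $z^{-1}(\Ham)$ and all defects, and it takes $x$ to $x'$.

An element $\lambda\in E^\times$ lifts to the monomial map $e_{v,t}\mapsto ce_{v',\chi(\lambda)t/c}$, where $\lambda v=cv'$. This map fixes $\mathbf 0$ and multiplies defects by $\chi(\lambda)$. Hence $\C$ and $\C_2$ are orbits of $\Aut(\C)$. Finally, if $\psi$ vanishes on $\Ham$, then $\pi_\psi$ preserves $\C$, and these permutations are transitive on each block. Together with the lifts of $E^\times$ they generate a group that is transitive on the neighbours of $\mathbf 0$. So $\C_1$ is an orbit too.
\end{proof}

Equivariant maps are easy to produce. For any homogeneous quadratic map $\gamma:\F_q^P\to K$, the map
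\begin{equation}\label{eq:avg}
\beta(z)=\sum_{\lambda\in E^\times/\F_q^\times}\chi(\lambda)^{-1}\gamma(\lambda z)
\end{equation}
is well defined, because $\chi(c)=c^2$ on $\F_q^\times$, and it is equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The family consists of the codes $\C(\beta)$.

(1) Take $a=1$, so that $n=q|P|$, and let $b\to\infty$. The group $E^\times/\F_q^\times$ has at least $|P|/2-1$ regular orbits on pairs $\{v,v'\}\subseteq P$. Apply \eqref{eq:avg} with $\gamma=z_vz_{v'}$ for one pair from each of these orbits. This gives equivariant forms whose polar forms are linearly independent. Over the algebraic closure, $E^\times$ acts on $\F_q^P$ with distinct characters, and all but $b$ of them occur in $\Ham$. So the equivariant bilinear forms that vanish on $\Ham\times\Ham$ span a space of dimension at most $2b$. Hence at least $q^{|P|/2-1-2b}$ different polar forms arise on $\Ham$.

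Let $g$ be an automorphism of the Hamming graph that fixes $\mathbf 0$ and preserves $z^{-1}(\Ham)$. The words of weight $2$ in $z^{-1}(\Ham)$ determine the blocks, so $g$ permutes the blocks. Within a block it preserves the words with sum zero. It follows that $g$ applies the same additive permutation of $\F_q$ in all entries of a block. (For $q\geq3$, use words of weight $2$ and $3$; for $q=2$ there is nothing to prove.) So $g$ induces an additive automorphism of $E\cong\F_q^P/\Ham$, and this determines its effect on $z$.

If two of our codes are equivalent, then they are equivalent under such a map $g$. Suppose that $g$ takes $\C(\beta)$ to $\C(\beta')$ and induces the identity on $E$. Then $g$ only permutes entries within blocks. It preserves the hyperplane $\mu=0$ of the kernel of $z$. Hence $\mu(x^g)=c\mu(x)+\psi(z(x))$ for some $c\in\F_q^\times$ and some linear map $\psi$. So the polar forms of $\beta$ and $\beta'$ on $\Ham$ are proportional. Each equivalence class therefore accounts for at most $(q-1)|\Aut(E,+)|=q^{O(b^2)}$ polar forms. As $b=O(\log n)$, there are at least $q^{(1-o(1))n/(2q)}$ classes.

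Suppose that $\C(\beta)$ is equivalent to an additive code. Then some $p$-group that fixes every entry is regular on it. Each element of this group is a map $g$ as above followed by a translation. The automorphism that $g$ induces on $E$ fixes every $1$-dimensional $\F_q$-subspace, so it is a scalar, and $g$ is multiplication by that scalar. In a $p$-group the scalar must be $1$. So $\C(\beta)$ is closed under addition, and the polar form of $\beta$ vanishes on $\Ham$. Discarding this one polar form proves (1).

(2) Let $\mathcal A\subseteq\F_q^m$ be a code. Put $a=1+m|\mathcal A|$ and identify $K$ with $\F_q^a$. For large $b$ there is a set $\Lambda\subseteq P$, consisting of a basis of $E$ and $1+m+|\mathcal A|$ further elements, such that the ratios of distinct elements of $\Lambda$ are pairwise distinct in $E^\times/\F_q^\times$. Indeed, we may choose the elements one at a time, each avoiding a hyperplane and $O(|\Lambda|^3)$ other points.

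Name the coordinates of $z$ at the further elements $y_0,y_1,\ldots,y_m$ and $\xi_\alpha$, for $\alpha\in\mathcal A$. Let $\gamma$ have the $a$ components
\[
y_0\sum_{\alpha\in\mathcal A}\xi_\alpha\qquad\text{and}\qquad\xi_\alpha(y_i-\alpha_iy_0)\quad(\alpha\in\mathcal A,\ 1\leq i\leq m),
\]
and define $\beta$ by \eqref{eq:avg}. No monomial of $\gamma$ is a square, and a non-trivial translate of $\Lambda$ meets $\Lambda$ in at most one point. So $\beta(z)=\gamma(z)$ whenever $z$ is supported on $\Lambda$.

Let $v_0$ be the position of $y_0$, and let $\kappa=(1,0,\ldots,0)\in K$. Shorten $\C(\beta)$ by prescribing $1$ in the entry $(v_0,\kappa)$, and $0$ in every other entry except the entries $(v,0)$ with $v\in\Lambda\setminus\{v_0\}$. The remaining words correspond to the vectors $z\in\Ham$ supported on $\Lambda$ with $y_0=1$ and $\gamma(z)=\kappa$.

The condition $z\in\Ham$ only determines the coordinates at the basis. The equation $\gamma(z)=\kappa$ forces some $\xi_\alpha$ to be non-zero, and then $(y_1,\ldots,y_m)=\alpha$. Conversely, each $\alpha\in\mathcal A$ occurs, with $\xi_\alpha=1$ and all other $\xi_{\alpha'}$ zero. Deleting all entries except those of $y_1,\ldots,y_m$ leaves exactly $\mathcal A$.
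\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BH} R.~F. Bailey and D.~R. Hawtin, On the classification of binary completely transitive codes with almost-simple top-group, \emph{European J. Combin.} 107 (2023), 103604.

\bibitem{vB} J. van Bon, Finite primitive distance-transitive graphs, \emph{European J. Combin.} 28 (2007), 517--532.

\bibitem{BRZ01} J. Borges, J. Rif\`a and V.~A. Zinoviev, Nonexistence of completely transitive codes with error-correcting capability $e>3$, \emph{IEEE Trans. Inform. Theory} 47 (2001), 1619--1621.

\bibitem{BRZ19} J. Borges, J. Rif\`a and V.~A. Zinoviev, On completely regular codes, \emph{Probl. Inf. Transm.} 55 (2019), 1--45.

\bibitem{BRZ25} J. Borges, J. Rif\`a and V.~A. Zinoviev, On maximum distance separable and completely regular codes, arXiv:2512.24292.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

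\bibitem{BVM} A.~E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type, I, \emph{Publ. Math. IH\'ES} 45 (1975), 169--191.

\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GGHP} N.~I. Gillespie, M. Giudici, D.~R. Hawtin and C.~E. Praeger, Entry-faithful $2$-neighbour transitive codes, \emph{Des. Codes Cryptogr.} 79 (2016), 549--564.

\bibitem{GH} N.~I. Gillespie and D.~R. Hawtin, Alphabet-almost-simple $2$-neighbour-transitive codes, \emph{Ars Math. Contemp.} 14 (2018), 345--357.

\bibitem{GP} M. Giudici and C.~E. Praeger, Completely transitive codes in Hamming graphs, \emph{European J. Combin.} 20 (1999), 647--662.

\bibitem{Gur} R.~M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.

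\bibitem{Haw} D.~R. Hawtin, Alphabet-affine $2$-neighbour-transitive codes, arXiv:2411.08351.

\bibitem{HP20} D.~R. Hawtin and C.~E. Praeger, Minimal binary $2$-neighbour-transitive codes, \emph{J. Combin. Theory Ser. A} 171 (2020), 105173.

\bibitem{HP24} D.~R. Hawtin and C.~E. Praeger, Group actions on codes in graphs, arXiv:2407.09803.

\bibitem{James} G.~D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} 94 (1983), 417--424.

\bibitem{KL} P. Kleidman and M.~W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{KP} D.~S. Krotov and V.~N. Potapov, Propelinear $1$-perfect codes from quadratic functions, \emph{IEEE Trans. Inform. Theory} 60 (2014), 2065--2068.

\bibitem{LS} V. Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

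\bibitem{Lie} M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54 (1987), 477--516.

\bibitem{Lub} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

\bibitem{MS} I.~Yu. Mogilnykh and F.~I. Solov'eva, Coordinate transitivity of extended perfect codes and their SQS, arXiv:2009.08191.

\bibitem{PSc} C.~E. Praeger and C. Schneider, \emph{Permutation Groups and Cartesian Decompositions}, Cambridge University Press, 2018.

\bibitem{PSh} C.~E. Praeger and A. Shalev, Bounds on finite quasiprimitive permutation groups, \emph{J. Aust. Math. Soc.} 71 (2001), 243--258.

\bibitem{Sole} P. Sol\'e, Completely regular codes and completely transitive codes, \emph{Discrete Math.} 81 (1990), 193--201.

\bibitem{Wag} A. Wagner, An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field, \emph{Arch. Math.} 29 (1977), 583--589.

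\end{thebibliography}

\end{document}
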